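\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\odw}{\operatorname{odw}}
\newcommand{\glc}{\operatorname{glc}}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newtheorem{thm}{}[section]

\title{A short proof of the loaded cycle theorem for tree-length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
What forces every tree-decomposition of a graph to have a bag of large diameter? Berger and Seymour showed that the answer is a ``geodesic loaded cycle'' with large load: if a (possibly infinite) graph has tree-length $k$, then the largest load of such a cycle is between $k-1$ and $3k$.

We give a short, self-contained proof. For the upper bound, we cut the cycle at three loaded edges and look at a single bag. For the lower bound, we show that in a breadth-first decomposition, the distance between any two distinct nonadjacent vertices of a bag is itself the load of a geodesic loaded cycle. This also improves $k-1$ to $k$, except for forests.
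\end{abstract}

\section{Introduction}

Our graphs are simple, and need not be finite. We write $d_G(u,v)$ for the distance between $u,v$ in a graph $G$. A {\em tree-decomposition} of $G$ consists of a tree $T$ and a {\em bag} $B_t\subseteq V(G)$ for each $t\in V(T)$, such that:
\begin{itemize}
\item for each $v\in V(G)$, the set $\{t:v\in B_t\}$ induces a non-null subtree $T_v$ of $T$; and
\item each edge of $G$ has both ends in some bag.
\end{itemize}
Its {\em outer diameter} is the supremum of $d_G(u,v)$ over all $u,v$ that share a bag. The least possible outer diameter is the {\em outer diameter-width} $\odw(G)$, also known as {\em tree-length}~\cite{DG}.

A {\em loaded cycle} $(C,F)$ is a cycle $C$ of $G$ together with a set $F\subseteq E(C)$. The {\em load} of $C$, or of a path of $C$, is the number of its edges that lie in $F$. We call $(C,F)$ {\em geodesic} if every two vertices $a,b$ of $C$ are joined by a path of $C$ with load at most $d_G(a,b)$. Let $\glc(G)$ be the supremum of the loads of the geodesic loaded cycles of $G$, taken to be zero for a forest. Here is the main theorem of Berger and Seymour:

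\begin{thm}\label{original}
{\bf Theorem \cite{BS}:} Every graph $G$ satisfies $\odw(G)-1\le \glc(G)\le 3\odw(G)$.
\end{thm}

Our purpose is to prove this more simply. The proof gives slightly more:

\begin{thm}\label{main}
{\bf Theorem:} Every graph $G$ satisfies $\odw(G)\le \max(\glc(G),1)$ and $\glc(G)\le 3\odw(G)$.
\end{thm}

Dragan~\cite{Dragan} has simplified the proofs of several other results of~\cite{BS}, about quasi-isometry, the bottleneck constant and McCarty-width. He does so by avoiding loaded cycles, and we know of no earlier proof of \ref{original} other than the original. So let us compare with that.

The second inequality of \ref{main} is proved in section~\ref{sec:upper}. (For cycles with every edge loaded, it goes back to Dourisboure and Gavoille~\cite{DG}.) The argument in~\cite{BS} encloses the intersection of each bag with the cycle in an arc of small load, assigns a direction to each vertex of the tree, and obtains a contradiction from two further extremal choices. We need none of these steps, because the right bag can be named at once: it lies at the median of three vertices of the tree. Taking a median is a standard device, and Berger and Seymour use it, with a count over three arcs, in their section on McCarty-width. That count cuts the cycle at three vertices and loses an additive constant. Cutting at three {\em loaded edges} makes it exact.

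The first inequality is proved in section~\ref{sec:lower}. Here we shorten the known method rather than replace it. The decomposition comes from the layering partition of Brandst\"adt, Chepoi and Dragan~\cite{BCD,CD}, which was applied to tree-length in~\cite{DG}; we use the bags described in~\cite{AD,Dragan}. The idea of loading two paths that descend through the layers is from~\cite{BS}. There, one first passes from two vertices of a bag to two vertices in the same layer, and then rounds the load to an even number. We do neither: the construction can be applied to the original pair, with load exactly their distance. This is why the $-1$ disappears. It also removes a parity difficulty. (In the arXiv version of~\cite{BS}, the proof of their 3.1 establishes $d_G(u,v)\ge 2k-1$ but later uses $d_G(u,v)\ge 2k$, which needs a further argument when $\odw(G)$ is even.)

\section{Cutting a loaded cycle in three}\label{sec:upper}

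The only property of tree-decompositions that we use is the following standard one.

\begin{thm}\label{separate}
{\bf Lemma:} In a tree-decomposition of $G$ with tree $T$, let $s$ be a vertex of the path of $T$ between $t,t'$. Then $B_s$ meets every path of $G$ from $B_t$ to $B_{t'}$.
\end{thm}
\Proof
Let $v_1,\ldots,v_n$ be the vertices of such a path, in order. Consecutive trees among $T_{v_1},\ldots,T_{v_n}$ intersect, so their union is connected. It contains $t$ and $t'$, and therefore $s$. This proves \ref{separate}.~\bbox

This yields the second inequality of \ref{main}:

\begin{thm}\label{upper}
{\bf Theorem:} If $G$ has a tree-decomposition with finite outer diameter $k$, then $|F|\le 3k$ for every geodesic loaded cycle $(C,F)$ of $G$.
\end{thm}
\Proof
Since $G$ has an edge, $k\ge 1$. Suppose that $|F|>3k$, and let $e_1,e_2,e_3$ be the $k$th, $2k$th and $3k$th edges of $F$, in order around $C$. Deleting them from $C$ leaves three disjoint paths $P_1,P_2,P_3$, each with load at least $k-1$.

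For $i=1,2,3$, choose a bag $B_{t_i}$ containing both ends of $e_i$. Let $s$ be the median of $t_1,t_2,t_3$, that is, the vertex of the tree that lies on the path between each two of them. Each $P_i$ joins two of the three chosen bags, and so has a vertex $x_i\in B_s$, by \ref{separate}.

The vertices $x_1,x_2,x_3$ divide $C$ into three edge-disjoint paths, and one of these has load more than $k$, say the one between $x_1,x_2$. The other path of $C$ between $x_1,x_2$ includes $P_3$ and two of $e_1,e_2,e_3$, so it too has load more than $k$. But $d_G(x_1,x_2)\le k$, contradicting that $(C,F)$ is geodesic. This proves \ref{upper}.~\bbox

\section{High paths and geodesic loaded cycles}\label{sec:lower}

For the next two lemmas, let $G$ be connected, fix $r\in V(G)$, and call $h(v):=d_G(r,v)$ the {\em height} of $v$. We denote the set of internal vertices of a path $R$ by $R^*$. Let us say $R$ is {\em high} if every vertex in $R^*$ is at least as high as both ends of $R$.

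\begin{thm}\label{layers}
{\bf Lemma:} $G$ has a tree-decomposition in which every two vertices that share a bag are the ends of a high path.
\end{thm}
\Proof
For $i\ge 0$, let $G_i$ be the subgraph induced on the vertices of height at least $i$. The pairs $(i,D)$, where $D$ is a component of $G_i$, form a tree $T$ with root $(0,G)$: for $i\ge1$, the parent of $(i,D)$ is the pair $(i-1,D')$ with $D\subseteq D'$. Let $B_{(i,D)}$ consist of the vertices of height at most $i$ that belong to $D$ or have a neighbour in $D$. Any two of them are joined by a path with its internal vertices in $D$, and this path is high.

For $v\in V(G)$, let $t(v)$ be the pair $(h(v),D)$ with $v\in V(D)$; thus $v\in B_{t(v)}$. If $uv$ is an edge with $h(u)\le h(v)$, then $u\in B_{t(v)}$ as well. Finally, if $B_{(i,D)}$ is any bag containing $v$, then $h(v)\in\{i,i-1\}$, and $V(D)\cup\{v\}$ induces a connected subgraph of $G_{h(v)}$. So $(i,D)$ is $t(v)$ or a child of $t(v)$, and hence $T_v$ is connected. This proves \ref{layers}.~\bbox

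\begin{thm}\label{cycle}
{\bf Lemma:} Let $R$ be a high path with ends $u,v$, where $m:=d_G(u,v)\ge 2$. Then $G$ has a geodesic loaded cycle with load $m$.
\end{thm}
\Proof
We may assume that $h(u)\ge h(v)$. The neighbour of $v$ in $R$ is at least as high as $u$, so $h(u)-h(v)\in\{0,1\}$. Follow a shortest path from $u$ towards $r$ until it first meets a fixed shortest path from $v$ to $r$, and return along the latter to $v$. This gives a path $W$, of length $n\ge m$ say, along which the height falls by one in each of the first $\lceil n/2\rceil$ steps, and rises by one in each of the last $\lfloor n/2\rfloor$. All vertices in $W^*$ are lower than $u$, so $C:=R\cup W$ is a cycle.

Divide $W$ into three consecutive paths $P,S,Q$, where $P$ has the first $\lceil m/2\rceil$ edges and $Q$ has the last $\lfloor m/2\rfloor$. (Possibly $S$ has length zero.) Thus $P$ falls and $Q$ rises. Let $F:=E(P)\cup E(Q)$.

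\medskip
\noindent{\bf (1) Claim:} {\em If $x\in R^*$, $y\in V(P\cup Q)$ then $h(x)\ge h(y)$; and if $y\in V(P\cup Q)$, $z\in S^*$ then $h(y)\ge h(z)$.}

\medskip
\noindent
The first statement holds since $R$ is high. The lowest vertices of $P$ and $Q$ have heights $h(u)-\lceil m/2\rceil$ and $h(v)-\lfloor m/2\rfloor$, which differ by at most one. Each vertex in $S^*$ is strictly lower than one of them, and hence no higher than the other. This proves (1).

\medskip
Now let $a,b\in V(C)$. Suppose first that one is in $P$ and the other in $Q$, say $a\in V(P)$ and $b\in V(Q)$. The path of $W$ between them has load $m-d_P(u,a)-d_Q(b,v)$, and this is at most $d_G(a,b)$ by the triangle inequality.

Otherwise, for some $X\in\{P,Q\}$, both $a,b$ lie on the path of $C$ that runs through $R^*$, $X$ and $S^*$ in turn. The loaded edges of this path are those of $X$, and they descend one level at a time. By (1), those that lie between $a$ and $b$ do so within the range of heights between $h(a)$ and $h(b)$. So there are at most $|h(a)-h(b)|\le d_G(a,b)$ of them.

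Hence $(C,F)$ is geodesic. This proves \ref{cycle}.~\bbox

\noindent{\bf Proof of \ref{main}.}\ \
The second inequality follows from \ref{upper}. If $G$ is connected, then by \ref{cycle}, the tree-decomposition of \ref{layers} has outer diameter at most $\max(\glc(G),1)$. In general, apply this to each component of $G$, and join one vertex of each resulting tree to a new vertex with an empty bag. This proves \ref{main}, and hence \ref{original}.~\bbox

\end{document}
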